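\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\begin{document}

\title[Centrally extended preprojective algebras]{On the center and the trace
space of centrally extended preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a simply laced Dynkin quiver $Q$ with $r$ vertices and Coxeter number $h$,
and write $P$ for the complex path algebra of its double. For a regular weight
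$\mu$, Etingof and Rains \cite{ER} introduced the algebra
$$
A=P[z]\Big/\Big(\sum_{a\in Q}[a,a^*]-z\sum_i\mu_ie_i\Big)
$$
and proved that it is Frobenius. The main theorem of Etingof, Latour and Rains
\cite[Theorem 3.1]{ELR} describes its center $Z$ and its trace space $A/[A,A]$,
for generic $\mu$ and for $\mu=\rho$. Both have dimension $rh/2$, and the sizes
of the Jordan blocks of $z$ on them are the exponents of the root system.

The proof in \cite{ELR} treats types $A$ and $D$ by separate calculations, and
types $E_6,E_7,E_8$ by computer. Karmazyn and Pan \cite[Section 5]{KP} recently
found a uniform proof. They identify the trace space of the universal deformed
preprojective algebra with the module of vector fields on the Cartan subalgebra,
modulo the fields tangent to all root hyperplanes. To show that the tangent
fields give relations, they lift them to the simultaneous resolution of the
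Kleinian singularity, and then to derivations of the endomorphism algebra of a
tilting bundle. In both proofs, the hard part is to produce enough elements of
$[A,A]$.

Here we give an elementary uniform proof in which these elements do not have to
be produced. By differentiating an arbitrary relation in $A/[A,A]$, we show that
the kernel of $z$ on this space is the image of $Z$ under multiplication by
$\sum\mu_ie_i$ (Lemma \ref{key}). This map is self-adjoint, so the sizes of the
$r$ Jordan blocks are symmetric under $n\mapsto h-n$, and they add up to $rh/2$.
This is the new step, and it replaces both the case analysis of \cite{ELR} and
the geometry of \cite{KP}. Once the dimension is known, a lower bound determines
the individual blocks. That bound is the easy inclusion in the description of
\cite{KP}. We get it by taking traces in representations, as in
\cite[Section 4]{ELR}, and applying Cramer's rule, as in Saito's criterion
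\cite{Sa}.

The proof works for every regular $\mu$ (for $A/[A,A]$, this generality also
follows from \cite{KP}). Apart from Gabriel's theorem and textbook facts on Weyl
groups, it uses only the Frobenius property and the Hilbert polynomial of $A$
from \cite{ER}. In particular, we include a short uniform proof of the result of
Malkin, Ostrik and Vybornov \cite{MOV} on which \cite{ELR} relies. In the last
section, which is not needed for the main theorem, we also recover the
Lie-theoretic description of $A/[A,A]$ given in \cite[Theorem 4.1]{ELR}.

\section{Preliminaries and first results}

\subsection{Preliminaries}

Let $I$ be the vertex set of $Q$, and $\overline Q$ the double of $Q$. For
$a\in Q$ put $(a^*)^*=a$, $\epsilon_a=1$ and $\epsilon_{a^*}=-1$. Paths are
composed from left to right. Let $R\subset P$ be the span of the vertex
idempotents $e_i$.

Let $\h$ be the complex span of the root system of $Q$, with the inner product
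for which $(\alpha,\alpha)=2$ for all roots. We write $\alpha_i$ for the simple
roots, $\omega_i$ for the fundamental weights, and $\rho=\sum\omega_i$. We
identify $\h$ with $R$ by $\omega_i\mapsto e_i$. Then the trace of $\phi\in\h$
in a representation of $P$ with dimension vector $\alpha$ is $(\phi,\alpha)$.

Let $N$ be the number of positive roots, $N_p$ the number of those of height
$p+1$, and $m_1,\dots,m_r$ the exponents. Choose basic invariants
$f_1,\dots,f_r\in\CC[\h]$ of the Weyl group, homogeneous of degrees $m_k+1$, and
let $\xi_k:\h\to\h$ be the gradient of $f_k$. The following facts are classical
\cite[Chapter 3]{Hu}:
\begin{gather}
N=rh/2,\qquad N_p=\#\{k: m_k>p\},\label{count}\\
\det(\xi_1(\lambda),\dots,\xi_r(\lambda))=c\prod_{\alpha>0}(\lambda,\alpha),
\qquad c\in\CC^\times.\label{jac}
\end{gather}

Throughout, $\mu=\sum\mu_ie_i\in\h$ is regular, that is, $(\mu,\alpha)\ne0$ for
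all roots $\alpha$. In particular, all $\mu_i$ are nonzero. Put
$$
w=\sum_{a\in Q}[a,a^*]=\sum_{a\in\overline Q}\epsilon_aaa^*,\qquad
A=P[z]/(w-z\mu),\qquad A_0=P/(w),
$$
where $z$ is central. Let $Z$ be the center of $A$, and let $T=A/[A,A]$. These
spaces are graded by $\deg a=1$ for $a\in\overline Q$ and $\deg z=2$. We write
$X[d]$ for the component of degree $d$ of a graded space $X$.

\begin{theorem}[{\cite[Theorem 3.2]{ER}}]\label{ER}
The algebra $A$ is finite dimensional and Frobenius. The matrix formed by the
Hilbert polynomials of the spaces $e_iAe_j$ is
$$
H(t)=\frac{1-t^{2h}}{1-t^2}(1-Ct+t^2)^{-1},
$$
where $C$ is the adjacency matrix of $\overline Q$.
\end{theorem}

We need only one consequence of this formula. Since $H(t)=t^{2h-4}H(1/t)$, the
top component of $A$ is $A[2h-4]$, and $\dim e_iA[2h-4]e_j=\delta_{ij}$.

\subsection{The duality between $Z$ and $T$}

For generic $\mu$ and for $\mu=\rho$, the next statement is proved in
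\cite[Section 2.2]{ELR}.

\begin{proposition}\label{dual}
There is a linear functional $\Tr$ on $A$, supported in degree $2h-4$ and
vanishing on $[A,A]$, such that $\Tr(xy)$ is a perfect pairing
$Z\times T\to\CC$. In particular, $z$ has the same Jordan type on $Z$ and on
$T$.
\end{proposition}

\begin{proof}
As $A$ is Frobenius, each $Ae_i$ has simple socle, which must be the line
$e_iA[2h-4]e_i$. So every nonzero left ideal contains one of these $r$ lines.
Take a functional $f$ supported in degree $2h-4$ and nonzero on each line. Then
the form $f(xy)$ is nondegenerate, and the rule $f(xy)=f(y\nu(x))$ defines a
graded automorphism $\nu$ of $A$ which fixes $z$ and $R$.

Since $Q$ has no multiple edges, $\nu(a)=c_aa$ for some scalars $c_a$,
$a\in\overline Q$. Since all $\mu_i$ are nonzero, the paths $aa^*$ are linearly
independent in $A$, and so $\nu(w)=\nu(z\mu)=w$ gives $c_ac_{a^*}=1$. Since $Q$
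is a tree, it follows that $\nu(x)=u^{-1}xu$ for some invertible $u\in R$. Put
$\Tr(x)=f(xu)$. Then the form $\Tr(xy)$ on $A$ is symmetric and nondegenerate,
and the identity $\Tr(x[y,y'])=\Tr([x,y]y')$ shows that $[A,A]^\perp=Z$.
\end{proof}

\subsection{The space $T$ as a $\CC[z]$-module}

The following result is due to \cite[Section 4]{MOV}, and a reader who accepts
it may skip the proof. We include one to keep the whole argument free of case
analysis. It is modeled on the positivity arguments for annular Temperley--Lieb
modules of Jones and Reznikoff \cite{Jo,JR}.

\begin{proposition}\label{mov}
$A_0/[A_0,A_0]=R$.
\end{proposition}

\begin{proof}
Let $\tau$ be a linear functional on $P[d]$, $d>0$, which vanishes on
commutators and on the ideal $(w)$. We must show that $\tau=0$. Paths which are
not closed are commutators, so we consider only closed paths, and may assume
$d\ge2$.

Write $\rho=\sum v_i\alpha_i$. Then $v_i>0$ and $2v_i-\sum_{j\sim i}v_j=1$,
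where $j$ runs over the neighbors of $i$. For a closed path
$\eta=a_1\cdots a_{d+2}$, with indices read modulo $d+2$, put
\begin{equation}\label{sigma}
\sigma(\eta)=\sum_{k:\ a_{k+1}=a_k^*}\epsilon_{a_k}v_{\head(a_k)}\,
\tau(a_{k+2}\cdots a_{k+d+1}).
\end{equation}
We claim that for every closed path $\gamma=b_1\cdots b_d$ at a vertex $i$,
\begin{equation}\label{minus}
\sum_{\tail(a)=i}\epsilon_a\sigma(aa^*\gamma)=-\tau(\gamma).
\end{equation}
Indeed, sort the terms on the left by the pair of letters deleted in
(\ref{sigma}). The pair $(a,a^*)$ contributes $\sum_{j\sim i}v_j\tau(\gamma)$.
The pair $(a^*,b_1)$ occurs only for $a=b_1$, the pair $(b_d,a)$ occurs only for
$a=b_d^*$, and each of them contributes $-v_i\tau(\gamma)$. A pair
$(b_k,b_{k+1})$ contributes a multiple of
$\tau(b_{k+2}\cdots b_d\,e_iw\,b_1\cdots b_{k-1})=0$. This proves (\ref{minus}).

For any path let $g$ be the product of the numbers $1/v_{\head(a)}$ over its
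letters $a$. Both $g(\eta)$ and $\sigma(\eta)$ are invariant under rotation of
$\eta$. Expanding $\overline{\sigma(\eta)}$ by (\ref{sigma}), rotating the
deleted pair to the front, and then using (\ref{minus}), we get
\begin{align*}
\sum_\eta g(\eta)|\sigma(\eta)|^2
&=(d+2)\sum_\gamma\frac{g(\gamma)}{v_{\tail(\gamma)}}\,\overline{\tau(\gamma)}
\sum_{\tail(a)=\tail(\gamma)}\epsilon_a\sigma(aa^*\gamma)\\
&=-(d+2)\sum_\gamma\frac{g(\gamma)}{v_{\tail(\gamma)}}\,|\tau(\gamma)|^2.
\end{align*}
Here $\eta$ and $\gamma$ run over the closed paths of lengths $d+2$ and $d$. The
left side is nonnegative, so $\tau=0$.
\end{proof}

Since $T/zT=A_0/[A_0,A_0]$, the graded Nakayama lemma gives the following.

\begin{corollary}\label{gen}
The space $T$ lives in even degrees, and $T[2p]$ is the image of $z^pR$. As a
graded $\CC[z]$-module, $T\cong\bigoplus_{k=1}^r\CC[z]/(z^{n_k})$ for some
integers $n_k\ge1$, with all generators in degree zero.
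\end{corollary}

\section{The main theorem}

\begin{theorem}\label{main}
Let $\mu$ be any regular weight.

(i) The spaces $Z$ and $A/[A,A]$ both have dimension $N$.

(ii) On each of them, $z$ has Jordan blocks of sizes $m_1,\dots,m_r$.
Equivalently, $\dim(A/[A,A])[2p]=N_p$ for all $p\ge0$.
\end{theorem}

By Proposition \ref{dual}, it is enough to prove the statements about
$T=A/[A,A]$. The two parts occupy the next two subsections.

\subsection{The dimension}

Let $K$ be the kernel of $z$ on $T$.

\begin{lemma}\label{key}
$K$ is the image of the map $Z\to T$, $x\mapsto x\mu$.
\end{lemma}

\begin{proof}
If $x\in Z$, then $zx\mu=xw=\sum_{a\in Q}[xa,a^*]$, so $x\mu\in K$.

Conversely, by Corollary \ref{gen}, $K$ is spanned by the classes of elements
$z^{n-1}\phi$ with $n\ge1$, $\phi\in R$ and $z^n\phi\in[A,A]$. The last
condition means that for some $x\in P[z]$,
\begin{equation}\label{rel}
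z^n\phi\equiv x(w-z\mu)\quad\text{modulo }[P[z],P[z]].
\end{equation}
Since $w-z\mu$ commutes with $R$, we may replace $x$ by $\sum e_ixe_i$. So we
assume that $x$ commutes with $R$. We now differentiate (\ref{rel}), first with
respect to the arrows and then with respect to $z$.

For $b\in\overline Q$, let $\partial_b$ be the cyclic derivative \cite{RSS},
that is, the $\CC[z]$-linear operator on $P[z]$ given on paths by
$$
\partial_b\gamma=\sum_{\gamma=\gamma'b\gamma''}\gamma''\gamma'.
$$
It kills commutators and $z^n\phi$, hence it kills $x(w-z\mu)$. In
$\partial_b(x(w-z\mu))$, the occurrences of $b$ in $x$ give multiples of
elements $\gamma''(w-z\mu)\gamma'$, which vanish in $A$. The two occurrences of
$b$ in $w$ give $\epsilon_b(b^*x-xb^*)$. So $x$ commutes in $A$ with every
arrow, and its image lies in $Z$.

The derivation $\partial/\partial z$ of $P[z]$ preserves $[P[z],P[z]]$. Applying
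it to (\ref{rel}) and passing to $T$, we get $nz^{n-1}\phi=-x\mu$. Thus
$z^{n-1}\phi$ is the image of $-x/n\in Z$.
\end{proof}

Each Jordan block of size $n$ contributes one dimension to $K$, in degree
$2n-2$. So by Lemma \ref{key}, the number of blocks of size $n$ is the rank of
the map $Z[2n-2]\to T[2n-2]$, $x\mapsto x\mu$. By Proposition \ref{dual}, this
is the rank of the bilinear form
$$
Z[2n-2]\times Z[2(h-n)-2]\to\CC,\qquad (x,y)\mapsto\Tr(xy\mu).
$$
Since $xy=yx$, replacing $n$ by $h-n$ transposes this form. Hence there are as
many blocks of size $h-n$ as of size $n$. There are $r$ blocks in all, so
$\dim T=rh/2=N$. This proves part (i).

\subsection{The Jordan blocks}

Let $U_p\subset\h=R$ be the span of the vectors $\xi_k(\mu)$ with $m_k\le p$. By
(\ref{count}) and (\ref{jac}), it has dimension $r-N_p$.

\begin{lemma}\label{low}
If $\phi\in R$ and $z^p\phi\in[A,A]$, then $\phi\in U_p$.
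\end{lemma}

\begin{proof}
Let $S=\CC[\h]$, with linear functions in degree $2$. Regard $S\otimes R$ as the
space of polynomial maps $\h\to\h$, and let $\iota\in S\otimes R$ be the
identity map. Put $\Pi=(S\otimes P)/(w-\iota)$. The fiber of the $S$-module
$\Pi/[\Pi,\Pi]$ at $0$ is $A_0/[A_0,A_0]$. So by Proposition \ref{mov} and the
graded Nakayama lemma, $\Pi/[\Pi,\Pi]=(S\otimes R)/M$ for a graded submodule
$M$. Restriction to the line $z\mapsto z\mu$ turns $\Pi$ into $A$, and gives
$$
T=R[z]/\{\xi(z\mu):\xi\in M\}.
$$
Hence $\phi=\xi(\mu)$ for some $\xi\in M$ which is a homogeneous polynomial map
of degree $p$.

Let $\alpha$ be a positive root and $\lambda\in\alpha^\perp$. Then
$P/(w-\lambda)$ has a representation with dimension vector $\alpha$. We recall
the argument from \cite[Section 3]{CB}. By Gabriel's theorem, $Q$ has a
representation $V=\bigoplus V_i$ with dimension vector $\alpha$ and
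$\End_Q(V)=\CC$. As the operators $a^*$ vary, the sums $\sum_{a\in Q}[a,a^*]$
form a subspace of $\bigoplus\End(V_i)$. Its orthogonal complement under the
trace form is $\End_Q(V)=\CC$, so it contains the traceless element $\lambda$.

Since $\xi\in[\Pi,\Pi]$, its trace in this representation vanishes. Thus
$$
(\xi(\lambda),\alpha)=0\quad\text{whenever}\quad(\lambda,\alpha)=0.
$$
The maps $\xi_k$ have the same property, because they commute with reflections.
So if we replace any one column of the determinant (\ref{jac}) by $\xi$, the
result vanishes on every hyperplane $\alpha^\perp$, and is therefore divisible
by $\prod_{\alpha>0}(\lambda,\alpha)$. By Cramer's rule, $\xi=\sum g_k\xi_k$,
where $g_k$ is a homogeneous polynomial of degree $p-m_k$. In particular $g_k=0$
for $m_k>p$, and $\phi=\xi(\mu)\in U_p$.
\end{proof}

Lemma \ref{low} gives $\dim T[2p]\ge N_p$ for all $p\ge0$. By part (i), both
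sides add up to $N$, so equality holds for every $p$. By Corollary \ref{gen} and
(\ref{count}), this says that $\#\{k:n_k>p\}=\#\{k:m_k>p\}$ for all $p$, so the
$n_k$ are the exponents. This completes the proof of Theorem \ref{main}.

The equality of dimensions also gives the converse of Lemma \ref{low}.

\begin{corollary}\label{explicit}
For $\phi\in R$, one has $z^p\phi\in[A,A]$ if and only if $\phi\in U_p$.
\end{corollary}

\section{Relation to the principal nilpotent element}

Let $\g$ be the simple Lie algebra with Dynkin diagram $Q$ and Cartan subalgebra
$\h$, and let $\g=\bigoplus\g_j$ be its grading by height. Let $F_i\in\g_{-1}$
be the Chevalley generators of $\n=\bigoplus_{j<0}\g_j$. Choose signs
$\varepsilon_i=\pm1$ which are opposite at adjacent vertices, and put
$F=\sum\varepsilon_iF_i$. As $\mu\in\h$ is regular, $\ad(\mu)$ is invertible on
$\n$. Corollary \ref{explicit} yields \cite[Theorem 4.1]{ELR} for all regular
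$\mu$.

\begin{theorem}
For $\phi_i\in\CC$ and $p\ge0$, one has
$z^p\sum\varepsilon_i\phi_ie_i\in[A,A]$ exactly when
$$
\big(\ad(F)\ad(\mu)^{-1}\big)^p\Big(\sum\phi_iF_i\Big)=0.
$$
\end{theorem}

\begin{proof}
Consider the operator $L=\ad(\mu)^{-1}\ad(F)$ on $\h\oplus\n$. The element
$\psi=\sum\varepsilon_i\phi_i\omega_i$ of $\h$ satisfies
$[F,\psi]=\sum\phi_iF_i$, so the displayed condition says that $L^{p+1}\psi=0$.
By Corollary \ref{explicit}, we must show that the kernel of
$L^{p+1}:\h\to\g_{-p-1}$ is $U_p$. This map is onto, by the representation
theory of the principal $\mathfrak{sl}_2$ containing $F$ \cite{Ko}. So its
kernel has dimension $r-N_p=\dim U_p$, and it suffices to check that
$L^{m_k+1}\xi_k(\mu)=0$ for all $k$.

By Chevalley's restriction theorem, $f_k$ extends to a homogeneous invariant
polynomial on $\g$. Its gradient extends $\xi_k$ to an equivariant map
$\g\to\g$ of degree $m_k$, and $[y,\xi_k(y)]=0$ for all $y\in\g$. Write
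$\xi_k(\mu+tF)=\sum_{j\ge0}t^jX_j$. Equivariance under the maximal torus gives
$X_j\in\g_{-j}$. The identity $[\mu+tF,\sum t^jX_j]=0$ then gives
$X_{j+1}=-LX_j$. Since $X_0=\xi_k(\mu)$ and $X_{m_k+1}=0$, the result follows.
\end{proof}

\end{document}
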